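# Matching with Committee Preferences: Exact Capacities and Optimal Rank Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study many-to-one matching when each school decides through a committee whose members rank applicants differently. Song, Nguyen and Lin showed that a stable matching exists once the capacities and the members' benchmark ranks are moved by about twice the committee size. We show that the capacities need not move at all, and that the ranks need move only by the square root of the committee size. More precisely, for a school with $K$ members and $c$ seats, the worst-case rank error has order
$$\min\Big\{c,\ \sqrt{\min\{K,c\}\ln(2+K/c)}\Big\}.$$
We prove the upper bound for every market, and a matching lower bound that holds for a single school and every support threshold. We also identify the committee load at which exact stability breaks down, and show that approximately stable outcomes are PPAD-hard to find.

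## 1 Introduction

Admission decisions are often made by several evaluators who disagree. A university may consult separate rankings for grades, essays and interviews, and a hospital may poll its faculty. The institution must then defend each acceptance and rejection without a single priority order.

Song, Nguyen and Lin [SNL26a] proposed a notion of stability for this setting. Each committee member $k$ takes as a benchmark her $\alpha_k$-th favorite admitted student, and approves everyone who is at least as good. School $h$ has a threshold $\beta_h$. Its admitted students need at least $\beta_h$ approvals, and the students it turns away may have at most $\beta_h$. Since the benchmarks depend on who is admitted, a stable matching need not exist.

Write $K_h$ for the committee of $h$ and $c_h$ for its capacity, and call $\rho_h=\sum_{k\in K_h}\alpha_k/c_h$ its *load*. The main theorem of [SNL26a] (Theorem 4.1 there) gives a stable matching for adjusted parameters with
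$$|c'_h-c_h|\le 2|K_h|+1,\qquad |\alpha'_k-\alpha_k|\le 2|K_h|+2,\qquad \beta_h\le\lceil\rho_h\rceil .$$
Our main result, Theorem 4.1, replaces these bounds by
$$c'_h=c_h,\qquad |\alpha'_k-\alpha_k|\le\min\big\{|K_h|,\ 3\sqrt{|K_h|}+7\big\},\qquad \beta_h\le\lfloor\rho_h\rfloor .$$
For committees larger than the capacity we obtain a further bound. Together, these give rank error $O(\mathcal E(|K_h|,c_h))$, where
$$\mathcal E(K,c):=\min\Big\{c,\ \sqrt{\min\{K,c\}\ln(2+K/c)}\Big\}.$$
Theorem 5.1 shows that this is the right order for all committee sizes and capacities.

For a single school the error can also be bounded by $O(\sqrt{\rho_h})$, however large the committee is (Theorem 3.1). It is natural to hope for the same in a market, but this is false. If every load is at most $1$, an exactly stable matching exists. If loads may be as large as $1+\varepsilon$, error of order $\sqrt K$ can already be necessary (Proposition 5.2 and Theorem 5.3). Finally, even the earlier linear guarantee is PPAD-hard to achieve (Theorem 5.4).

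To illustrate, take a school with 1000 seats. With 10 evaluators, the earlier theorem may change the capacity by 21 and the ranks by 22, while ours keeps the capacity and changes the ranks by at most 10. With 100 evaluators, the figures 201 and 202 become 0 and 37.

### Related Work

The model comes from [SNL26a], which extends the undominated sets of [SNL26b]. So does our overall plan of rounding a fractional equilibrium, an approach that goes back to Nguyen and Vohra [NV18]. We know of no earlier improvement of the bounds in [SNL26a]. The impossibility result quoted there concerns small thresholds $\beta_h$, whereas our lower bounds allow every threshold. Our equilibrium is a simplified form of theirs, written with cutoffs in the spirit of Azevedo and Leshno [AL16].

The rounding draws on discrepancy theory, beginning with Beck and Fiala [BF81] and Spencer [Spe85]. Rounding that exactly preserves one matroid constraint has been studied with linear error [KLS12, BLRT26] and with square-root error [BN16]. A matching must satisfy two overlapping families of constraints, and general side constraints can then suffer unbounded error, already on an even cycle [AkS26, Appendix A.1.3]. We exploit the fact that each of our side constraints involves only one school. Our potential function is built from the regularized maximum of Pesenti and Vladu [PV23]; see also [BLV22]. The new step is to give every school its own potential, so that its error does not depend on the rest of the market. Theorem 3.1, and no other result, uses the recent proof of the Komlós conjecture by Guo, Fang and Lu [GFL26].

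Our lower bounds adapt Erdős's argument on random tournaments [Erd63]. They resemble the obstructions to pure equilibria in Lipschitz games [AzS13]. The hardness result is a reduction from Pure-Circuit [DFHM22], which Csáji [Csá26] has used for near-feasible matching with couples.

## 2 Model

There is a set $S$ of $n$ students and a set $H$ of schools. Student $i$ has a strict order $\succ_i$ on $H\cup\{\emptyset\}$, with $\emptyset$ last. School $h$ has capacity $c_h\ge1$ and a nonempty committee $K_h$. Each member $k\in K_h$ has a strict order $\succ_k$ on $S$ and a *rank* $\alpha_k\in\{1,\dots,c_h\}$.

### 2.1 Acceptable Choice Set

Given a cohort $C\subseteq S$, member $k$ *approves* student $j$ if fewer than $\alpha_k$ students of $C$ are strictly above $j$ in $\succ_k$. The *support* of $j$ at $h$ is the number of members of $K_h$ who approve her.

This is equivalent to the definition in [SNL26a]. It also covers an adjusted rank $\alpha'_k=0$, for which the member approves nobody. As in the rounding of [SNL26a], this value is allowed. It can occur only when $\alpha_k$ is at most the error bound.

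**Definition 2.1.** A set $C\subseteq S$ is *acceptable* for $(c_h,\vec\alpha,\beta)$ if $|C|=\min\{c_h,n\}$, every student in $C$ has support at least $\beta$, and every other student has support at most $\beta$.

### 2.2 Stable Matching

A matching $M$ assigns each student $i$ to some $M_i\in H\cup\{\emptyset\}$, with cohorts $M_h$ of size at most $c_h$. Support at $h$ is computed from $M_h$.

**Definition 2.2.** A matching $M$ is *stable* for $(\vec c,\vec\alpha,\vec\beta)$ if the following hold for every school $h$.

1. *Individual rationality:* every student in $M_h$ has support at least $\beta_h$.
2. *No blocking:* if $h\succ_j M_j$, then $|M_h|=c_h$ and $j$ has support at most $\beta_h$.

With one school, stable matchings are the same as acceptable sets. For adjusted parameters $(\vec c\,',\vec\alpha')$, the *capacity error* is $\max_h|c'_h-c_h|$ and the *rank error* is $\max_k|\alpha'_k-\alpha_k|$.

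## 3 Approximate Acceptable Choice Set

We start with one school, where the error can be tied to the load.

**Theorem 3.1.** *Every single-school instance has a set that is acceptable for $(c_h,\vec\alpha',\beta)$, where $\beta\le\lfloor\rho_h\rfloor$ and*
$$|\alpha'_k-\alpha_k|\le\Big\lceil 11\sqrt{\min\{\rho_h,\beta+1\}}\Big\rceil\qquad\text{for all }k\in K_h.$$

*Remark.* The corresponding bound in [SNL26a] is $2\beta$, which remains the better one for small $\beta$. The square root is optimal: Theorem 5.1 with $c\ge K$ gives instances with $\rho_h\le K$ and error $\Omega(\sqrt K)$.

### Overview

We first find a fractional outcome in which every benchmark is met exactly. We then show that every rounding within its support that fills the right schools is stable, with a rank error governed by one linear function per member. We state both steps for general markets, since Section 4 uses them too.

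### Cutoff Equilibrium

Give member $k$ a cutoff $t_k\in[0,n]$. Let $\mathrm{rk}_k(i)\in\{1,\dots,n\}$ be the position of $i$ in her order, and put
$$p_{k,i}=\min\{1,\max\{0,\ t_k+1-\mathrm{rk}_k(i)\}\},\qquad s_{h,i}=\sum_{k\in K_h}p_{k,i}.$$
Along the order $\succ_k$, the weights $p_{k,i}$ consist of ones, then at most one fractional value, then zeros.

Give school $h$ a cutoff $b_h\in[-1,|K_h|+1]$ and offer probabilities $a_{h,i}\in[0,1]$, and set $a_{\emptyset,i}=1$. Each student takes her best offer, which gives
$$z_{h,i}=a_{h,i}\prod_{h'\succ_i h}(1-a_{h',i}),\qquad h\in H\cup\{\emptyset\}.$$
For each student these numbers sum to one. Call $h$ *selective* if $b_h\ge0$.

**Definition 3.2.** The triple $(t,b,a)$ is a *cutoff equilibrium* if:

- **(E1)** $a_{h,i}>0$ implies $s_{h,i}\ge b_h$, and $a_{h,i}<1$ implies $s_{h,i}\le b_h$;
- **(E2)** $\sum_i z_{h,i}\le c_h$, with equality if $h$ is selective;
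- **(E3)** $\sum_i p_{k,i}z_{h,i}=\alpha_k$ whenever $h$ is selective and $k\in K_h$.

The next two lemmas are proved in Appendix A. The second follows the rounding lemmas of [SNL26a].

**Lemma 3.3.** *Every market has a cutoff equilibrium. In any cutoff equilibrium, $b_h\le\rho_h$ for all $h$.*

**Lemma 3.4.** *Fix a cutoff equilibrium. Let $M$ be a matching with $z_{M_i,i}>0$ for all $i$ and $|M_h|=c_h$ for all selective $h$. For selective $h$ and $k\in K_h$, put*
$$\beta_h=\lfloor b_h\rfloor,\qquad \alpha'_k=\Big\lceil\sum_{i\in M_h}p_{k,i}\Big\rceil .$$
*At the other schools put $\beta_h=0$ and $\alpha'_k=\alpha_k$. Then $M$ is stable for $(\vec c,\vec\alpha',\vec\beta)$.*

By (E3), if the rounding changes $\sum_i p_{k,i}z_{h,i}$ by at most $D$, then $|\alpha'_k-\alpha_k|\le\lceil D\rceil$.

### Proof of Theorem 3.1

We use [GFL26, Theorem 1.1]: any finite family of vectors of Euclidean norm at most one has a signed sum of $\ell_\infty$-norm less than $3\sqrt{2\pi}$. The dyadic rounding below is from [LSV86], and the pairing device appears for example in [AkS26].

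Take a cutoff equilibrium, and note that $z_{h,i}=a_{h,i}$. If $h$ is not selective, then $z_{h,i}=1$ for all $i$ and we admit everyone. Otherwise let $F=\{i:0<z_{h,i}<1\}$ and $v_i=(p_{k,i})_{k\in K_h}$. By (E1), $\|v_i\|_2^2\le s_{h,i}=b_h$ for $i\in F$. The entries are nonnegative, so $\|v_i-v_j\|_2^2\le2b_h$ for $i,j\in F$.

Suppose $y\in[0,1]^F$ has an integer sum and entries in $2^{-\ell}\mathbb Z$, where $\ell\ge1$. The number of entries that are odd multiples of $2^{-\ell}$ is even. Pair them up, and apply the cited theorem to the differences $v_i-v_j$ over the pairs. In each pair, raise one entry by $2^{-\ell}$ and lower the other, as the sign dictates.

This preserves the sum and puts all entries in $2^{-(\ell-1)}\mathbb Z\cap[0,1]$. It moves $\sum_i y_iv_i$ by at most $2^{-\ell}\cdot6\sqrt{\pi b_h}$ in each coordinate. Repeating the step gives a $0/1$ vector with total error at most $6\sqrt{\pi b_h}\le11\sqrt{b_h}$.

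The restriction of $z$ to $F$ is a limit of dyadic vectors with the same sum, and there are only finitely many $0/1$ vectors. Hence it has a rounding with the same error bound. Apply Lemma 3.4, noting that $b_h\le\min\{\rho_h,\beta+1\}$. ∎

## 4 Multiple Schools: Exact Capacities

We now turn to general markets, with no assumption on the number of students.

**Theorem 4.1 (Main theorem).** *Every market has a matching that is stable for the original capacities $\vec c$, thresholds $\beta_h\le\lfloor\rho_h\rfloor$, and ranks $\alpha'_k\in\{0,\dots,c_h\}$ such that, for all $h\in H$ and $k\in K_h$,*
$$|\alpha'_k-\alpha_k|\le\min\big\{|K_h|,\ 3\sqrt{|K_h|}+7\big\}.$$
*At every school with $|K_h|\ge c_h$, the same ranks also satisfy*
$$|\alpha'_k-\alpha_k|\le 5\sqrt{c_h\big(2+\ln(|K_h|/c_h)\big)}+7 .$$
*In particular, $|\alpha'_k-\alpha_k|=O(\mathcal E(|K_h|,c_h))$.*

The pairing argument of Section 3 no longer applies. Exchanging two students at one school forces exchanges at others, and the resulting chain can run through the whole market.

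Instead, we let each school describe a set of fractional cohorts that it tolerates. Section 4.1 shows that such sets contain a common integral solution, provided that each leaves enough freedom of movement. Section 4.2 gives a suitable set for one committee, and Section 4.3 completes the proof.

### 4.1 Flexible Sets

For a finite set $A$ and an integer $c$, let $\mathcal P=\{y\in[0,1]^A:\sum_e y_e=c\}$. For $y\in\mathcal P$, let $F(y)$ be its set of fractional coordinates and let $d(y)=|F(y)|$. Since $c$ is an integer, $d(y)\ne1$.

**Definition 4.2.** A closed set $\mathcal G\subseteq\mathcal P$ is *flexible* if the following holds at every $y\in\mathcal G$ with $d(y)>0$. There is a system of at most $d(y)/2$ homogeneous linear equations in $\delta\in\mathbb R^{F(y)}$, one of which is $\sum_e\delta_e=0$, such that every solution satisfies $y+\epsilon\delta\in\mathcal G$ for all $\epsilon$ near $0$.

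For example, $\mathcal P$ itself is flexible.

**Lemma 4.3.** *Let $(V,E)$ be a bipartite graph, and let $E_v$ be the set of edges at $v$. Suppose $z\in[0,1]^E$ has an integer sum on each $E_v$, and $z|_{E_v}$ lies in a flexible set $\mathcal G_v$. Then some $x\in\{0,1\}^E$ satisfies $x|_{E_v}\in\mathcal G_v$ for all $v$.*

*Proof.* The set of $y\in[0,1]^E$ with $y|_{E_v}\in\mathcal G_v$ for all $v$ is compact and nonempty. Choose $y$ in it with $\|y\|_2$ maximal, and suppose that its set $F$ of fractional edges is nonempty.

Collect the equations of Definition 4.2 at all vertices incident to $F$. Each edge has two ends, so there are at most $|F|$ equations in $|F|$ unknowns. They are dependent, because the equations $\sum_{e\in F\cap E_v}\delta_e=0$ have the same sum over the two sides of the graph. Hence there is a solution $\delta\neq0$.

For small $\epsilon>0$, both $y+\epsilon\delta$ and $y-\epsilon\delta$ lie in the set. One of them has larger norm than $y$, a contradiction. ∎

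### 4.2 A Flexible Set for One Committee

**Lemma 4.4.** *Let $z\in\mathcal P$ and $p_1,\dots,p_K\in[0,1]^A$, where $c\ge1$. Let $D$ be any one of*
$$K,\qquad 3\sqrt K+6,\qquad 5\sqrt{c\,(2+\ln(K/c))}+6\quad(\text{the last only if }K\ge c).$$
*Then $z$ lies in a flexible set whose integral points $x$ all satisfy $|\langle p_k,x-z\rangle|\le D$ for every $k$.*

We sketch the idea here and give the proof in Appendix B. While more than $2K+1$ coordinates are fractional, the school can afford to keep all $K$ errors at zero. After that, it bounds the sum of two terms: a smoothed maximum of its errors, and a concave function of its remaining variance $\sum_e y_e(1-y_e)$. On a subspace of codimension at most $d(y)/2$, the concavity of the second term outweighs the convexity of the first. Both terms depend only on the school's own coordinates.

### 4.3 Rounding

*Proof of Theorem 4.1.* Take a cutoff equilibrium. Form the bipartite graph between $S$ and $H\cup\{\emptyset\}$ whose edges are the pairs with $z_{h,i}>0$.

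Let $\ell_h=\sum_i z_{h,i}$. Add a dummy student, and join her with weight $\lceil\ell_h\rceil-\ell_h$ to each $h\in H\cup\{\emptyset\}$ for which $\ell_h$ is not an integer. Her total weight is $\sum_h\lceil\ell_h\rceil-n$, so all vertex sums are now integers. By (E2), she is adjacent to no selective school.

At each selective school, take the flexible set of Lemma 4.4 for the vectors $(p_{k,i})_i$, $k\in K_h$, with the smallest available $D$. At every other vertex take the whole set $\mathcal P$. Apply Lemma 4.3 and delete the dummy student.

Each student now receives exactly one option, and it has positive weight in $z$. Each school receives at most $\lceil\ell_h\rceil\le c_h$ students, and each selective school receives exactly $c_h$. By Lemmas 3.3 and 3.4, this matching is stable with $\beta_h\le\lfloor\rho_h\rfloor$ and $|\alpha'_k-\alpha_k|\le\lceil D\rceil$.

The last assertion follows from the two displayed bounds and the trivial bound $c_h$. ∎

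## 5 Lower Bounds

Our first lower bound shows that Theorem 4.1 has the right order throughout its range. It holds even if the threshold is unrestricted and the capacity may change substantially.

**Theorem 5.1.** *There is an absolute constant $\kappa>0$ with the following property. For all $K,c$ with $\kappa\,\mathcal E(K,c)\ge1$, there is a single-school instance with $K$ members and capacity $c$ in which no set is acceptable, for any threshold, with capacity error at most $c/20$ and rank error at most $\kappa\,\mathcal E(K,c)$.*

The next two results describe the role of the load in a market.

**Proposition 5.2.** *If $\rho_h\le1$ for all $h$, then there is a stable matching for the original capacities and ranks, with $\vec\beta=0$.*

*Proof.* This is deferred acceptance [GS62]. Students propose one at a time, in order of preference. A school holding $c_h+1$ students rejects one who is in no member's top $\alpha_k$ among them. Such a student exists because $\sum_k\alpha_k\le c_h$.

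A school that has rejected someone stays full, and the top $\alpha_k$ held students of each member only improve. Every rejected student therefore ends with support zero. ∎

**Theorem 5.3.** *For every $\varepsilon\in(0,1]$ and integer $\Delta\ge0$, there is a market with*
$$\rho_h\le1+\varepsilon\quad\text{and}\quad |K_h|=O\big((\Delta+1)^2+1/\varepsilon\big)\qquad\text{for all }h,$$
*in which no matching is stable, for any thresholds, with capacity and rank errors at most $\Delta$. The implied constant is absolute.*

Thus Theorem 3.1 does not extend to markets: no function of the loads alone bounds the error. Our last result concerns computation.

**Theorem 5.4.** *Given a single-school instance with $K$ members, it is PPAD-hard to find a set, together with parameters for which it is acceptable, such that the capacity and rank errors are at most $2K+2$.*

The three theorems rest on one construction, described in Section 5.1. We prove Theorem 5.1 in Section 5.2 and the other two in Appendix D.

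### 5.1 Programmed Schools

Fix a set $G$ of *active* students and integers $b\ge1$, $s\ge1$ and $\Gamma\ge0$. A *test* is a triple $(X,T,\theta)$, where $X,T\subseteq G$ are disjoint and $\theta\in\{0,\dots,s\}$. We say that it *reads* $X$ and *targets* $T$.

Given a list of tests, put $L=s+3\Gamma+2$, choose any capacity $c\ge4L$, and put $Q=c-2L+\Gamma+1\ge2L$. The *programmed school* $h$ has $c+\Gamma+1$ *auxiliary* students, all of whom rank it first. They form sets $B_1,B_2$ of size $L$ and a set $P$ of size $Q$.

Fix a *base order* $B_1\succ B_2\succ P\succ G\succ(\text{all other students})$. Each member moves some sets to the front and otherwise follows the base order.

| Members | Moved to the front | Rank |
|---|---|---|
| one for each test $(X,T,\theta)$ | $X\succ B_1\succ T$ | $L+\theta$ |
| $b$ further members | $P$ | $Q+L$ |
| $b+2$ further members | nothing | $3L$ |

With the other data fixed, $\rho_h\to b$ as $c\to\infty$.

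A set $T\subseteq G$ is *controlled by* $(X,\theta)$ if all of the following hold:

- its students rank $h$ first;
- the test $(X,T,\theta)$ occurs twice, and no other test targets a student of $T$;
- each student of $T$ is read by exactly $b-1$ tests.

If every active student is read by at most $b-1$ tests, we can make this number exactly $b-1$ by adding $b-1$ tests with empty targets. We call this *topping up*.

**Lemma 5.5.** *Let $M$ be stable, with capacity error at most $\Gamma$ and rank error at most $\Delta\le\Gamma$ at a programmed school $h$.*

1. *The school is full, $\beta_h\ge b$, and every student of $B_1\cup B_2$ has support at least $b+2$.*
2. *Each of the last $s+1$ students of $M_h$ in the base order is approved only by members who moved her to the front.*
3. *Suppose $|M_h\cap G|\le s$. Then $\beta_h=b$, and the member of each test approves every student that the test reads. If $T$ is controlled by $(X,\theta)$, then*
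$$|M_h\cap X|\ge\theta+\Delta\ \Rightarrow\ T\cap M_h=\emptyset,\qquad |M_h\cap X|\le\theta-\Delta-|T|\ \Rightarrow\ T\subseteq M_h. \tag{1}$$

The proof is in Appendix C.

### 5.2 Negative Feedback on a Tournament

By (1), a school can admit a student when few students from a prescribed set are admitted, and reject her when many are. We choose these sets so that no cohort is even approximately consistent.

**Lemma 5.6.** *Let $t\ge1$ be an integer, let $s\ge32t$ be even, and put $\theta=s/2-t-1$. If $N\ge4000\,s\exp(512t^2/s)$, then there is a tournament on $[N]$, with out-neighborhoods $A_i$, in which no set $Z\subseteq[N]$ satisfies*
$$|Z\cap A_i|\le\theta+t\ \text{ for all } i\in Z,\qquad |Z\cap A_i|\ge\theta-t\ \text{ for all } i\notin Z. \tag{2}$$

This is also proved in Appendix C.

*Proof of Theorem 5.1.* Put $\mu=\min\{K,c\}$ and $t=\lfloor\kappa\,\mathcal E(K,c)\rfloor\ge1$. Since $\mathcal E(K,c)\le2\mu$, we have $\mu\ge1/(2\kappa)$, which is large when $\kappa$ is small. Let $N=\lfloor K/8\rfloor$, and let $s$ be the largest even integer that is at most $\mu/10^5$. For a small enough absolute constant $\kappa$,
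$$s\ge32t,\qquad \frac{512t^2}{s}\le\frac12\ln(2+K/c),\qquad \frac N{4000s}\ge\frac{2K}\mu\ge\sqrt{2+K/c}.$$
So Lemma 5.6 provides a tournament on $[N]$.

Build a programmed school with $G=[N]$, $b=2N-1$, this $s$, $\Gamma=\lfloor c/20\rfloor\ge t$ and capacity $c$. The condition $c\ge4L$ holds. Let $\{i\}$ be controlled by $(A_i,\theta)$. Each student is read by at most $2(N-1)=b-1$ of these tests, so we can top up. The school then has $8N-2$ members, and we add tests $(\emptyset,\emptyset,0)$ to reach $K$.

Suppose $M_h$ is acceptable with capacity error at most $\Gamma$ and rank error at most $t$. If $|M_h\cap G|\le s$, then (1) shows that $M_h\cap G$ satisfies (2), which is impossible.

Otherwise, the last $s+1$ admitted students form a set $Z\subseteq G$. By part 2 of Lemma 5.5, they have support at most $b+1$. Hence $\beta_h\le b+1$, and $B_1\subseteq M_h$ by part 1. Since $\beta_h\ge b$, each $i\in Z$ is approved by one of the two members that target her. This gives $|Z\cap A_i|<\theta+t<s/2$ for all $i\in Z$. But a tournament on $s+1$ vertices has average out-degree $s/2$, a contradiction. ∎

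## 6 Conclusion

Approximate stability under committee preferences requires no extra seats, and the necessary movement of the benchmarks has order $\mathcal E(K,c)$. The rounding method applies to any bipartite assignment whose side constraints each involve a single vertex, so it may be useful for other matching problems with institution-level targets.

We have not determined the best constant. The constants in our lower bounds are very small, so those bounds say little about committees of practical size. Theorem 5.4 also leaves open which restricted classes of markets admit efficient algorithms.

# APPENDIX

## A Equilibrium Lemmas

### A.1 Proof of Lemma 3.3

Consider the map
$$a_{h,i}\mapsto a_{h,i}+s_{h,i}-b_h,\qquad b_h\mapsto b_h+\sum_i z_{h,i}-c_h,\qquad t_k\mapsto t_k+\alpha_k-\sum_i p_{k,i}z_{h,i},$$
with each coordinate truncated to its range. It is a continuous self-map of a box, so it has a fixed point by Brouwer's theorem. At a fixed point, a positive increment occurs only at the top of a range, and a negative increment only at the bottom. This gives (E1).

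If $\sum_i z_{h,i}>c_h$, then $b_h=|K_h|+1$. By (E1), all $a_{h,i}$ then vanish, a contradiction. If $\sum_i z_{h,i}<c_h$, then $b_h=-1$. This gives (E2).

Now let $h$ be selective and $k\in K_h$. If $\sum_i p_{k,i}z_{h,i}>\alpha_k$, then $t_k=0$ and the sum is $0$. If the sum is less than $\alpha_k$, then $t_k=n$ and the sum is $c_h\ge\alpha_k$. Both are contradictions, which gives (E3).

Finally, for selective $h$, conditions (E1)–(E3) give $b_hc_h\le\sum_i s_{h,i}z_{h,i}=\sum_k\alpha_k$. For the other schools, $b_h<0\le\rho_h$. ∎

### A.2 Proof of Lemma 3.4

Let $h$ be selective and $k\in K_h$, and put $U_k=\{i:p_{k,i}>0\}$. This is an initial segment of $\succ_k$, and only its last student can have weight below $1$. Hence $\alpha'_k=|M_h\cap U_k|$.

It follows that $k$ approves every student of $M_h\cap U_k$. It also follows that $k$ approves $j\notin M_h$ only if $p_{k,j}=1$, since otherwise all of $M_h\cap U_k$ is strictly above $j$.

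If $i\in M_h$, then $a_{h,i}>0$, so the support of $i$ is at least $s_{h,i}\ge b_h\ge\beta_h$. At a school that is not selective, individual rationality is trivial.

Suppose now that $h\succ_j M_j$ for some school $h$. Since $z_{M_j,j}>0$, we have $a_{h,j}<1$, and so $0\le s_{h,j}\le b_h$. Thus $h$ is selective, and hence full. The support of $j$ is an integer that is at most $s_{h,j}$, so it is at most $\lfloor b_h\rfloor$. ∎

## B Proof of Lemma 4.4

Write $u_k(y)=\langle p_k,y-z\rangle$. Let $\mathcal P(y)$ be the face of $\mathcal P$ obtained by fixing the integral coordinates of $y$.

Let $y'\in\mathcal P(y)$, and let $j$ be the sum of the fractional coordinates of $y$, an integer. The positive and negative parts of $y'-y$ have the same total, which is at most $\min\{j,d(y)-j\}$. Therefore
$$\|u(y')-u(y)\|_\infty\le\lfloor d(y)/2\rfloor. \tag{3}$$

Define two closed sets:
$$\mathcal G_0=\{y\in\mathcal P:\|u\|_\infty\le D\text{ on all of }\mathcal P(y)\},\qquad \mathcal G_1=\{y\in\mathcal P:u(y)=0\}.$$
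The first is a union of faces, and the single equation $\sum_e\delta_e=0$ makes it flexible. The second contains $z$. At a point of $\mathcal G_1$ with $d(y)\ge2K+2$, the $K+1$ equations $\sum_e\delta_e=0$ and $\langle p_k,\delta\rangle=0$ meet Definition 4.2.

If $D=K$, then (3) shows that all other points of $\mathcal G_1$ lie in $\mathcal G_0$. So $\mathcal G_0\cup\mathcal G_1$ is the required set. This also settles the second value of $D$ when $K=1$. For the remaining cases we add a third set.

**The potential.** Fix $\eta\in(0,1/2]$ and $\sigma>0$. Put $q=1/\eta-1$ and $f(\tau)=\frac\sigma q(\sigma/\tau)^q$ for $\tau>0$. Then $f'<0$ and $f''=|f'|^{1+\eta}/(\eta\sigma)$. Define
$$\omega(u)=\min_{\lambda>\|u\|_\infty}\Big\{\lambda+\sum_{k=1}^K\big(f(\lambda-u_k)+f(\lambda+u_k)\big)\Big\},\qquad V(y)=4\sum_e y_e(1-y_e),$$
$$\Phi(y)=\omega(u(y))+\frac{V(y)^{1-\eta}}{8\eta(1-\eta)\sigma}.$$

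Shifting $\lambda$ shows that $\omega$ is $1$-Lipschitz for $\|\cdot\|_\infty$, so $\Phi$ is continuous. Clearly $\Phi(y)\ge\|u(y)\|_\infty$ and $V(y)\le\min\{d(y),4c\}$. For $u=0$ the minimum is attained at $\lambda=\sigma(2K)^\eta$, and $\omega(0)=\sigma(2K)^\eta/(1-\eta)$.

Put $v=\min\{2K+1,4c\}$. Every $y\in\mathcal G_1$ with $d(y)\le2K+1$ satisfies
$$\Phi(y)\le\frac1{1-\eta}\Big(\sigma(2K)^\eta+\frac{v^{1-\eta}}{8\eta\sigma}\Big)=\frac1{1-\eta}\sqrt{\frac{(2K)^\eta v^{1-\eta}}{2\eta}}=:\Phi_0,$$
where we choose $\sigma$ to make the two terms in the bracket equal. We choose $\eta$ according to the value of $D$.

- For the second value, take $\eta=1/2$. Then $\Phi_0\le2\,(2K(2K+1))^{1/4}\le3\sqrt K$, since $K\ge2$.
- For the third value, take $1/\eta=2+\ln(K/c)$. Then $(K/c)^\eta\le e$, so $\Phi_0\le2\sqrt{2ec/\eta}\le5\sqrt{c/\eta}$.

In both cases $\Phi_0+6\le D$. Define the closed set
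$$\mathcal G_2=\{y\in\mathcal P:\ d(y)\le2K+1,\ \Phi(y)\le\Phi_0\}.$$
Points of $\mathcal G_1$ with $d(y)\le2K+1$ lie in $\mathcal G_2$. By (3), points of $\mathcal G_2$ with $d(y)\le13$ lie in $\mathcal G_0$.

In particular, every integral point of $\mathcal G_0\cup\mathcal G_1\cup\mathcal G_2$ lies in $\mathcal G_0$ and obeys the required bound. It remains to verify Definition 4.2 at a point $y\in\mathcal G_2$ with $d:=d(y)\ge14$.

**The equations.** Put $m=\lfloor d/2\rfloor-1$. Since $d\ge14$, we have $d\le2.5m$.

Let $\lambda$ attain the minimum in $\omega(u(y))$, and let $\Psi$ be the function obtained from $\Phi$ by freezing this $\lambda$. Near $y$, the function $\Psi$ is smooth and $\Phi\le\Psi$, with equality at $y$. By the optimality of $\lambda$, the weights
$$w_k=|f'(\lambda-u_k(y))|+|f'(\lambda+u_k(y))|$$
sum to one. Call $k$ *heavy* if $w_k>1/m$, and *light* otherwise. If $r$ indices are heavy, then $r\le m-1$ and the light weights sum to at most $(m-r)/m$.

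Let $\bar p_k$ be the restriction of $p_k-\frac12\mathbf 1$ to $F(y)$. Then $\|\bar p_k\|_2^2\le d/4$, and $\langle p_k,\delta\rangle=\langle\bar p_k,\delta\rangle$ whenever $\sum_e\delta_e=0$. The positive semidefinite matrix $R=\sum_{k\text{ light}}w_k^{1+\eta}\,\bar p_k\bar p_k^{\top}$ satisfies
$$\operatorname{tr}R\le\frac d4\,m^{-1-\eta}(m-r).$$

Impose the following equations on $\delta\in\mathbb R^{F(y)}$:

- $\sum_e\delta_e=0$;
- the derivative of $\Psi$ at $y$ in direction $\delta$ vanishes;
- $\langle\bar p_k,\delta\rangle=0$ for each heavy $k$;
- $\delta$ is orthogonal to the top $m-r-1$ eigenvectors of $R$.

These are $m+1=\lfloor d/2\rfloor$ equations. Every solution $\delta\ne0$ satisfies
$$\delta^\top R\,\delta\le\frac{\operatorname{tr}R}{m-r}\|\delta\|_2^2\le\frac{(d/m)^{1+\eta}}4\,d^{-\eta}\|\delta\|_2^2<d^{-\eta}\|\delta\|_2^2,$$
because $2.5^{3/2}<4$.

**The second derivative.** Along $\delta$, the terms of $\Psi$ involving $f$ have second derivative at most
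$$\frac1{\eta\sigma}\sum_k w_k^{1+\eta}\langle\bar p_k,\delta\rangle^2=\frac{\delta^\top R\,\delta}{\eta\sigma}.$$
The function $V$ has second derivative $-8\|\delta\|_2^2$. Since $V\mapsto V^{1-\eta}$ is concave and $V(y)\le d$, the last term of $\Psi$ has second derivative at most
$$-\frac{V(y)^{-\eta}}{\eta\sigma}\|\delta\|_2^2\le-\frac{d^{-\eta}}{\eta\sigma}\|\delta\|_2^2 .$$

So along $\delta$, the function $\Psi$ has zero first derivative and negative second derivative. For $\epsilon$ near $0$,
$$\Phi(y+\epsilon\delta)\le\Psi(y+\epsilon\delta)\le\Psi(y)=\Phi(y)\le\Phi_0,$$
and the set of fractional coordinates does not change. Hence $y+\epsilon\delta\in\mathcal G_2$. ∎

## C Lemmas for the Lower Bounds

### C.1 Proof of Lemma 5.5

Let $c'$ be the adjusted capacity. Every member of the school satisfies
$$\alpha'_k\le Q+L+\Gamma=c-s-\Gamma-1\le c'-s-1. \tag{4}$$

*Part 1.* The $b+2$ members who use the base order have $\alpha'_k\ge2L$, so they approve all of $B_1\cup B_2$. The $b$ members who put $P$ first have $\alpha'_k\ge Q$, so they approve all of $P$. There are more than $c'$ auxiliary students, so one of them is rejected. She ranks $h$ first and has support at least $b$. Hence $h$ is full and $\beta_h\ge b$.

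*Part 2.* Each of these students has at least $c'-s-1$ admitted students above her in the base order. They remain above her for any member who has not moved her. By (4), such a member does not approve her.

*Part 3.* By part 2, the last admitted student in the base order is auxiliary or active, since otherwise her support would be $0<\beta_h$. So all admitted students are auxiliary or active.

As $|M_h\cap G|\le s$, one of the last $s+1$ admitted students is auxiliary. She has at least $c'-s-1\ge2L$ students above her, so she lies in $P$. By part 2, her support is at most $b$. Thus $\beta_h=b$, and $B_1\cup B_2\subseteq M_h$ by part 1.

Now consider an active student and a member $k$. If $k$ has not moved her, then at least $c'-s$ admitted auxiliary students are above her, and (4) shows that $k$ does not approve her. If $k$ belongs to a test $(X,T,\theta)$ that lists her, there are two cases.

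- A student of $X$ has at most $s<L-\Gamma\le\alpha'_k$ admitted students above her, so she is approved.
- A student of $T$ has between $L+|M_h\cap X|$ and $L+|M_h\cap X|+|T|-1$ admitted students above her, while $|\alpha'_k-(L+\theta)|\le\Delta$.

Suppose $T$ is controlled by $(X,\theta)$. Under the first hypothesis in (1), its students have support $b-1$, so they are not admitted. Under the second they have support $b+1$ and rank $h$ first, so they are admitted. ∎

### C.2 Proof of Lemma 5.6

Averaging the first condition of (2) over $i\in Z$ gives $|Z|\le2(\theta+t)+1<s$. It therefore suffices to violate the second condition for every $Z$ with $|Z|\le s$.

Orient the edges independently and uniformly at random, and fix such a $Z$. The variables $|Z\cap A_i|$, for $i\notin Z$, are independent with distribution $\mathrm{Bin}(|Z|,1/2)$.

We use the following bound [MV08, Proposition 7.3.2]: for even $s$ and every integer $0\le\lambda\le s/8$,
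$$\Pr[\mathrm{Bin}(s,1/2)\le s/2-\lambda]\ge\tfrac1{15}e^{-16\lambda^2/s}.$$
Take $\lambda=2t+2\le4t$. Each of our variables is then less than $\theta-t$ with probability at least $q=\frac1{15}e^{-256t^2/s}$.

Put $y=N/s$, so that $y>16/q^2$. There are at most $(ey)^s$ choices of $Z$. Each satisfies the second condition with probability at most $e^{-qs(y-1)}$. Since
$$1+\ln y\le2\sqrt y<qy/2\le q(y-1),$$
the union bound is less than one. ∎

## D Proofs of Theorems 5.3 and 5.4

### D.1 Proof of Theorem 5.3

Put $r=\lceil6/\varepsilon\rceil$, $\ell=4\Delta+1$, $m=r\ell$ and $t=\Delta+3\ell$. Take the tournament and the number $\theta$ of Lemma 5.6, with $s=512t^2$ and $N=11000s$. Thus $N=O((\Delta+1)^2)$.

**The market.** There is a central school $h_0$, and for each $i\in[N]$ there are schools $I_i$ and $J_i$. For each $i$ we create the following students, whose remaining preferences are arbitrary.

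- A student $g_i$, whose top choices are $I_i\succ h_0$.
- A set $W_i$ of $3\ell$ students, whose top choices are $h_0\succ J_i$.
- A set $V_i$, made of $2r$ blocks of $\ell$ students, whose top choices are $J_i\succ I_i$.

The schools $h_0$ and $J_i$ are programmed, with $b=1$ and $\Gamma=\Delta$. For each of them, choose the parameter $s$ of Section 5.1 to be at least the number of its active students, so that part 3 of Lemma 5.5 always applies. Then choose the capacity large enough that the load is at most $1+\varepsilon$.

- At $h_0$, the active students are all the $g_i$ and all the $W_i$. The set $W_i$ is controlled by $(\{g_j:j\in A_i\},\theta)$. Two more tests read every $g_j$ and have empty targets. There are $2N+6$ members.
- At $J_i$, the active students are $W_i\cup V_i$. Each block of $V_i$ is controlled by $(W_i,2\ell)$. There are $4r+4$ members.

The school $I=I_i$ has capacity $rm+\ell-\Delta$. It has its own students, who rank it first: sets $O_1,\dots,O_r$ of size $m$, with union $O$, and a set $R$ of size $\ell$. Its base order is $R\succ V_i\succ O\succ g_i\succ(\text{all other students})$. It has $r+2$ members.

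- Two members use the base order and have rank $\ell+2m+\Delta$.
- For each $j\le r$, a member $k_j$ moves $O_j\succ R\succ g_i$ to the front and has rank $m+\Delta$.

Whenever the errors at $I$ are at most $\Delta$, we have
$$rm\le rm+\ell-2\Delta\le c'\le rm+\ell,\qquad \alpha'_k<c',\qquad \sum_k\alpha'_k\le(r+5)m. \tag{5}$$
The last inequality uses $2(r+2)\Delta+2\ell\le(r/2+3)\ell\le m$. With zero errors, (5) gives $\rho_I\le1+5/r\le1+\varepsilon$. So the loads and committee sizes are as claimed.

Suppose that $M$ is stable with capacity and rank errors at most $\Delta$.

**Claim D.1.** *If $V_i\cap M_{I_i}=\emptyset$, then $g_i\notin M_{I_i}$. If $V_i\cap M_{J_i}=\emptyset$, then $g_i\in M_{I_i}$.*

*Proof.* At $I$, member $k_j$ approves all of $O_j$, and the two base-order members approve all of $R\cup V_i$.

Suppose that $V_i\cap M_I=\emptyset$ and $g_i\in M_I$. By (5), some student of $O\cup R$ is rejected, so $I$ is full and $\beta_I\ge1$. No student below $g_i$ in the base order is admitted, because the last such student would have support zero.

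Hence at most $2\Delta+1$ students of $O\cup R$ are rejected. Each $k_j$ therefore has at least $m+\ell-2\Delta-1=m+2\Delta$ admitted students above $g_i$. The other two members have $c'-1$. So nobody approves $g_i$, a contradiction.

Now suppose that $V_i\cap M_{J_i}=\emptyset$ and $g_i\notin M_I$. Then $I$ is full. The total support of its cohort is $\sum_k\alpha'_k<2c'$, so $\beta_I\le1$. All of $R\cup V_i$ is therefore admitted to $I$, which gives $|M_I\cap O|\le(r-2)m$.

On the other hand, at most one member approves $g_i$. For at least $r-1$ indices $j$ we thus have $|M_I\cap O_j|+\ell\ge\alpha'_{k_j}\ge m$. This gives $|M_I\cap O|\ge(r-1)(m-\ell)=(r-2)m+\ell$, a contradiction. ∎

By Lemma 5.5, the threshold is $1$ at $h_0$ and at each $J_i$. Student $g_i$ has support at least $2$ at $h_0$, and the students of $W_i$ have support at least $2$ at $J_i$. So each of these students attends her second choice whenever she does not attend her first.

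Let $Z=\{j:g_j\in M_{h_0}\}$. We follow the chain of decisions using (1) and Claim D.1.

- If $|Z\cap A_i|\ge\theta+\Delta$, then $h_0$ rejects all of $W_i$, who attend $J_i$. Since $3\ell\ge2\ell+\Delta$, school $J_i$ rejects all of $V_i$. Hence $g_i$ attends $I_i$, and $i\notin Z$.
- If $|Z\cap A_i|\le\theta-t$, then $h_0$ admits all of $W_i$. Since $0\le2\ell-\Delta-\ell$, school $J_i$ admits all of $V_i$. Hence $g_i$ does not attend $I_i$, and $i\in Z$.

Thus $Z$ satisfies (2), contradicting the choice of the tournament. ∎

### D.2 Proof of Theorem 5.4

An instance of Pure-Circuit consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution assigns values in $\{0,1,\bot\}$ to the nodes so that the following hold.

- A NOR gate outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.

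Finding a solution is PPAD-complete [DFHM22, Theorem 2.1].

Represent each node $v$ by a set $X_v$ made of six blocks of $w$ active students, where $w$ is fixed below. The value of $v$ is $1$ if all of $X_v$ is admitted, $0$ if none is, and $\bot$ otherwise.

Say that $v$ is *driven by* $(X,\theta)$ if each of its blocks is controlled by $(X,\theta)$. When the errors are at most $w$, (1) shows that $v$ has value $0$ if $|M_h\cap X|\ge\theta+w$, and value $1$ if $|M_h\cap X|\le\theta-2w$.

For a NOR gate with inputs $u,u'$, drive the output by $(X_u\cup X_{u'},2w)$. The gate is then satisfied.

For a PURIFY gate with input $u$ and outputs $v,v'$, add nodes $\bar v$ and $\bar v'$, driven by $(X_u,2w)$ and $(X_u,5w)$ respectively. Drive $v$ by $(X_{\bar v},2w)$, and $v'$ by $(X_{\bar v'},2w)$. If $u$ has value $0$ or $1$, both new nodes take the opposite value, and both outputs equal $u$. In general, $v$ has value $1$ if $|M_h\cap X_u|\ge3w$, and $v'$ has value $0$ if $|M_h\cap X_u|\le3w$. So this gate is satisfied too.

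Let $b-1$ be the largest number of tests that read one student, and top up. The number $K$ of members is polynomial in the circuit size and does not depend on $w$. We may therefore set $w=\Gamma=2K+2$, $s=|G|$ and $c=4L$. The instance has polynomial size, and every acceptable set with errors at most $2K+2$ yields a solution of the circuit. ∎
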